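\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Ee{{\mathbb E}}
\newcommand\PPP{{\mathbf P}}
\newcommand\Ps{{\mathbf P}_{\!sym}}
\newcommand\MMM{{\mathscr M}}
\newcommand\QQ{{\mathcal Q}}
\newcommand\SN{{\mathfrak S}_N}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Measures of Kac's chaos]{On the equivalence of the measures of Kac's chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hauray and Mischler proved that the Wasserstein measures of {\it Kac's chaos}
built on two particles, on all $N$ particles and on the empirical measure
control one another, with any H\"older exponent below $(d+1+d/k)^{-1}$. Here
$d$ is the dimension and $k$ is the order of the available moment.

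We first give a short elementary proof. One coupling bounds all these
quantities by the cost of matching the particles with an independent sample,
and that cost is estimated by counting points in randomly shifted cubes. The
argument reaches every exponent below $1/\max(d+1,2+d/k)$. We then show by an
example that this threshold is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Chaos, in the sense of Kac, is the asymptotic independence of any fixed number
of particles taken from a large exchangeable system. Accounts of its role in
mean-field limits can be found in \cite{S,M,CD}.

\begin{defin}[\cite{Kac}]
Let $E\subset\R^d$ be a Borel set, let $f\in\PPP(E)$, and let $G^N\in\Ps(E^N)$,
$N\ge1$, be symmetric probability measures. The sequence $(G^N)$ is $f$-chaotic
if, for each $j\ge1$, the marginal $G^N_j$ on the first $j$ variables converges
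weakly to $f^{\otimes j}$.
\end{defin}

In order to quantify this property, set
\[
d_E(x,y):=|x-y|\wedge1,\qquad
d_{E^j}(X,Y):=\frac1j\sum_{i=1}^j d_E(X_i,Y_i),\qquad
\mu^N_X:=\frac1N\sum_{i=1}^N\delta_{X_i}.
\]
The distance $W_1$ between two laws on $E^j$ is the infimum of the cost
$\Ee\,d_{E^j}(A,B)$ over their couplings $(A,B)$. Following \cite{HM}, we
measure chaos by
\begin{align*}
\Omega_j(G^N;f)&:=W_1(G^N_j,f^{\otimes j}),\qquad 1\le j\le N,\\
\Omega_\infty(G^N;f)&:=\int_{E^N}W_1(\mu^N_X,f)\,G^N(dX).
\end{align*}
Hierarchy methods typically estimate $\Omega_2$, coupling methods $\Omega_N$,
and empirical measure methods $\Omega_\infty$. One therefore needs to pass from
any of them to the others. The bounds involve the moments
\[
M_k(\rho):=\int_E(1+|x|^2)^{k/2}\rho(dx),\qquad
\MMM_k:=M_k(f)+M_k(G^N_1)\ge2 .
\]

\medskip\noindent{\bf Summary of Section 2.}
We prove the equivalence theorem of Hauray and Mischler in the following form.

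\begin{theo}[Equivalence of the measures of chaos]\label{th:main}
Let $k>0$ and $\gamma>0$ satisfy
\begin{equation}\label{eq:range}
\gamma<\frac1{d+1},\qquad \gamma\le\frac1{2+d/k}.
\end{equation}
There is a constant $C=C(d,\gamma)$ such that, for all $N\ge1$, $f\in\PPP(E)$,
$G^N\in\Ps(E^N)$ and $j,\ell\in\{1,\dots,N\}\cup\{\infty\}$ with $\ell\ne1$,
\[
\Omega_j(G^N;f)\le C\,\MMM_k^{\gamma d/k}
\Bigl(\Omega_\ell(G^N;f)+\frac1N\Bigr)^{\gamma}.
\]
\end{theo}

In \cite[Theorem 1.2]{HM} the condition is $\gamma<(d+1+d/k)^{-1}$ and the
prefactor is $\MMM_k^{1/k}$. That condition implies \eqref{eq:range}, and
$\MMM_k^{\gamma d/k}\le\MMM_k^{1/k}$, so their statement is contained in
Theorem~\ref{th:main}. For $d\ge2$ the threshold on $\gamma$ is strictly larger
here. The more detailed version \cite[Theorem 2.4]{HM} is likewise contained in
Theorem~\ref{th:acc} below.

\smallskip
The only earlier proof we know is that of \cite{HM}, which is also outlined in
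\cite{M}. It has two main parts. The first bounds $\Omega_\infty$ by $\Omega_2$.
It uses the Fourier representation of the $H^{-s}$ norm and an interpolation
inequality between $W_1$ and $H^{-s}$, which is obtained by duality, truncation
and mollification and is then lifted to $\PPP(\PPP(E))$. The second bounds
$\Omega_N$ by $\Omega_\infty$, through an isometric embedding of $\Ps(E^N)$ into
$\PPP(\PPP(E))$ and a rate in the law of large numbers.

We replace both parts by the estimate of a single number: the mean cost of
matching $X\sim G^N$ with an {\it independent} sample $Y\sim f^{\otimes N}$.
It dominates every $\Omega_j$, including $\Omega_\infty$
(Lemma~\ref{lem:coupling}). Greedy matching bounds it by the differences
between the numbers of points of $X$ and of $Y$ in dyadic cubes
(Lemma~\ref{lem:greedy}). When the cubes are shifted at random, the probability
that two points share a cube is a Lipschitz function of these points, so that
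$\Omega_2$ controls the differences (Lemma~\ref{lem:scale}). The proof needs no
Fourier analysis, Sobolev norm, Kantorovich duality, transport on
$\PPP(\PPP(E))$ or rate in the law of large numbers.

\smallskip
Each of these devices has a history, although we prove all three lemmas in full.
Bounding transport costs along nested partitions goes back to Dudley \cite{Du};
Lemma~\ref{lem:greedy} is the discrete form of estimates in \cite{BLG,DSS,FG}.
Randomly shifted dyadic cubes are standard in matching algorithms \cite{Ch,IT},
and the kernel \eqref{eq:K} is the random binning kernel of \cite{RR}. Expanding
a quadratic functional of $\mu^N_X$ in order to bring out $G^N_2$ is the idea of
\cite[Proposition 2.2]{S}, made quantitative in \cite{MM,HM}. Optimal relabelling
followed by symmetrization underlies \cite[Proposition 2.14]{HM}; see also
\cite{Ro}. Our contribution is to combine them as above, and to determine the
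optimal exponent.

\begin{rem}\rm
We do not revisit the results of \cite{HM} on entropy and Fisher information.
Theorem~\ref{th:main} supplies the convergence $\Omega_N\to0$ which is combined
there with the HWI inequality. We only point out that the implication ``Fisher
information chaos $\Rightarrow$ Kac's chaos'' of \cite[Theorem 1.4]{HM} needs a
further hypothesis. If $g_1,g_2$ have disjoint compact supports and finite
Fisher information, then $G^N=\frac12(g_1^{\otimes N}+g_2^{\otimes N})$ has the
same normalized Fisher information as its first marginal $\frac12(g_1+g_2)$, and
yet it is not chaotic.
\end{rem}

\medskip\noindent{\bf Summary of Section 3.}
Both thresholds in \eqref{eq:range} belong to the problem and not to the method.

\begin{theo}[Optimality of the exponent]\label{th:opt}
Let $E=\R^d$ and $k,\gamma>0$. Suppose that, for some nondecreasing function
$\Psi:\R_+\to\R_+$, the inequality
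\begin{equation}\label{eq:opt}
\Omega_\infty(G^N;f)\le\Psi(\MMM_k)\Bigl(\Omega_2(G^N;f)+\frac1N\Bigr)^\gamma
\end{equation}
holds whenever $N\ge2$ and $\MMM_k<\infty$. Then
$\gamma\le1/\max(d+1,2+d/k)$.
\end{theo}

\section{Kac's chaos and optimal matching}

\subsection{Definitions and notations}
The quantities $\Omega_j:=\Omega_j(G^N;f)$ do not change when measures on $E$
are regarded as measures on $\R^d$, so we take $E=\R^d$. They are at most $1$.
Hence Theorem~\ref{th:main} is trivial if $N=1$ or $\MMM_k=\infty$, and we
assume from now on that $N\ge2$ and that the moments which appear are finite.

Throughout this section, $X\sim G^N$ and $Y\sim f^{\otimes N}$ are independent.
With $\SN$ the group of permutations of $\{1,\dots,N\}$, we define
\[
w(X,Y):=\min_{\sigma\in\SN}\frac1N\sum_{i=1}^N d_E(X_i,Y_{\sigma(i)}),
\qquad D:=\Ee\,w(X,Y).
\]
Let $U$ be uniform on $[0,1)^d$ and independent of $(X,Y)$. For $n\ge0$, let
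$\QQ_n$ be the partition of $\R^d$ into the cubes $U+2^{-n}(z+[0,1)^d)$,
$z\in\Z^d$. These partitions are nested. We set
\[
\nu:=\mu^N_X-\mu^N_Y,\qquad \Delta_n:=\sum_{Q\in\QQ_n}|\nu(Q)|\le2 .
\]

\subsection{Quantitative comparison of the measures of chaos}

\begin{theo}\label{th:acc}
The following estimates hold, with $C=C(d,\gamma)$.
\begin{itemize}
\item[(i)] $\Omega_j\le\Omega_\ell$ for $1\le j\le\ell\le N$.
\item[(ii)] $\Omega_j\le\Omega_\infty+j(j-1)/(2N)$ for $1\le j\le N$.
\item[(iii)] Under \eqref{eq:range}, for every
$j\in\{1,\dots,N\}\cup\{\infty\}$,
\[
\Omega_j\le C\,\MMM_k^{\gamma d/k}\,(\Omega_2+1/N)^\gamma .
\]
\item[(iv)] If $0<\gamma<1/d$ and $\gamma\le(2+d/k)^{-1}$, then
\[
|\Omega_N-\Omega_\infty|\le C\,M_k(f)^{\gamma d/k}\,N^{-\gamma}.
\]
\end{itemize}
\end{theo}

Points (i) and (ii) give $\Omega_2\le\Omega_\ell+1/N$ for every $\ell\neq1$.
Inserting this in (iii) proves Theorem~\ref{th:main}. Point (iv) is a by-product
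which is not needed for that purpose. We start with the first two points, which
are classical.

\medskip\noindent{\sc Proof of (i) and (ii) in Theorem~\ref{th:acc}.}
Given a coupling $(A,B)$ of $G^N_\ell$ and $f^{\otimes\ell}$, keep the $j$
indices $i$ with the smallest values of $\Ee\,d_E(A_i,B_i)$. By symmetry, this
is a coupling of $G^N_j$ and $f^{\otimes j}$, and its cost is not larger. That
proves (i).

For (ii), draw, conditionally on $X$, independent pairs $(A_i,B_i)$,
$1\le i\le j$, from an optimal coupling of $\mu^N_X$ and $f$. (For a continuous
nonnegative cost, optimal couplings can be chosen measurably in their marginals
\cite[Corollary 5.22]{V}.) Then $B\sim f^{\otimes j}$ and
$\Ee\,d_{E^j}(A,B)=\Omega_\infty$. The vector $A$ is distributed as $j$
coordinates of $X$ drawn with replacement. When no index is repeated, these
have law $G^N_j$, and a repetition has probability at most $j(j-1)/(2N)$. Since
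$d_{E^j}\le1$, this number bounds the $W_1$ distance between the law of $A$ and
$G^N_j$. The triangle inequality concludes. \qed

\medskip
We turn to the three lemmas which give (iii).

\begin{lem}\label{lem:coupling}
For every $j\in\{1,\dots,N\}\cup\{\infty\}$, we have $\Omega_j\le D$.
\end{lem}

\noindent{\sc Proof of Lemma~\ref{lem:coupling}.}
Let $\sigma$ be the first permutation, in lexicographic order, which attains
$w(X,Y)$. Let $\tau$ be uniform on $\SN$ and independent of $(X,Y)$, and set
\[
A_i:=X_{\tau(i)},\qquad B_i:=Y_{\sigma(\tau(i))}.
\]
Averaging over $\tau$ gives $\Ee\,d_E(A_i,B_i)=D$ for each $i$. By symmetry,
$A\sim G^N$. Conditionally on $(X,Y)$ the permutation $\sigma\circ\tau$ is
uniform, so $X$, $Y$ and $\sigma\circ\tau$ are independent. Therefore $B$ has
law $f^{\otimes N}$ and is independent of $X$.

For finite $j$, the first $j$ pairs $(A_i,B_i)$ thus couple $G^N_j$ and
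$f^{\otimes j}$ at cost $D$. Moreover, conditionally on $X$, the variables $A_1$
and $B_1$ have laws $\mu^N_X$ and $f$. Hence
$W_1(\mu^N_X,f)\le\Ee[d_E(A_1,B_1)\,|\,X]$, and $\Omega_\infty\le D$. \qed

\begin{lem}\label{lem:greedy}
For all values of $X$, $Y$ and $U$, we have
$w(X,Y)\le\sqrt d\,\sum_{n\ge0}2^{-n}\Delta_n$.
\end{lem}

\noindent{\sc Proof of Lemma~\ref{lem:greedy}.}
Fix $m\ge0$ and run through the stages $n=m,m-1,\dots,0$. At stage $n$, inside
each cube of $\QQ_n$, match as many free points of $X$ with free points of $Y$
as possible. In a final stage, match the remaining points arbitrarily.

After stage $n$, every pair formed so far lies within a cube of $\QQ_n$. Each
$Q\in\QQ_n$ therefore contains exactly $N|\nu(Q)|$ free points. So the next
stage forms at most $N\Delta_n/2$ pairs, and each of them costs at most
$2\sqrt d\,2^{-n}$ (for $n=0$, because $d_E\le1$). The pairs of stage $m$ cost
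at most $\sqrt d\,2^{-m}$ each. Thus
\[
w(X,Y)\le\sqrt d\,2^{-m}+\sqrt d\,\sum_{n=0}^m2^{-n}\Delta_n ,
\]
and we let $m\to\infty$. \qed

\begin{lem}\label{lem:scale}
If $0<\gamma\le(2+d/k)^{-1}$, then for every $n\ge0$
\[
\Ee\,\Delta_n\le C_d\,s^\gamma,\qquad\text{where}\quad
s:=\MMM_k^{d/k}\,2^{nd}\Bigl(2^n\Omega_2+\frac1N\Bigr),\quad
C_d:=2^{d+1}d^{1/4}+1 .
\]
\end{lem}

\noindent{\sc Proof of Lemma~\ref{lem:scale}.}
{\sl Step 1. The sum of squares.}
Two given points $x=(x^a)$ and $y=(y^a)$ of $\R^d$ belong to the same cube of
$\QQ_n$ with probability
\begin{equation}\label{eq:K}
K(x,y)=\prod_{a=1}^d\bigl(1-2^n|x^a-y^a|\bigr)_+ .
\end{equation}
In each variable, $K$ is Lipschitz with constant $L:=2^n\sqrt d$. This holds for
the Euclidean distance, and then for $d_E$ because $0\le K\le1\le L$. Define
\[
\varphi(x_1,x_2):=\Ee\bigl[K(x_1,x_2)-K(x_1,Y_2)-K(Y_1,x_2)+K(Y_1,Y_2)\bigr].
\]
This function has integral zero against $f^{\otimes2}$. It is $2L$-Lipschitz in
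each variable, hence $4L$-Lipschitz for $d_{E^2}$, and so
$|\int\varphi\,dG^N_2|\le4L\,\Omega_2$. Averaging first over $U$, we find
\begin{multline*}
\Ee\sum_{Q\in\QQ_n}\nu(Q)^2=\Ee\iint K\,d\nu\,d\nu\\
=\frac1{N^2}\sum_{i,p=1}^N
\Ee\bigl[K(X_i,X_p)-K(X_i,Y_p)-K(Y_i,X_p)+K(Y_i,Y_p)\bigr].
\end{multline*}
The terms with $i=p$ are at most $2$, and the others equal
$\int\varphi\,dG^N_2$. Consequently
\begin{equation}\label{eq:squares}
\Ee\sum_{Q\in\QQ_n}\nu(Q)^2\le4\sqrt d\,\Bigl(2^n\Omega_2+\frac1N\Bigr).
\end{equation}

\noindent{\sl Step 2. The sum of absolute values.}
Since $\Delta_n\le2$, we may assume $s\le1$. Then
$R:=(\MMM_k\,s^{-\gamma})^{1/k}\ge1$, and at most $(4R\,2^n)^d$ cubes of $\QQ_n$
meet $[-R,R]^d$. On these cubes we use the Cauchy--Schwarz inequality and
\eqref{eq:squares}. The other cubes contribute to $\Ee\,\Delta_n$ at most
$(G^N_1+f)(\{|x|>R\})\le\MMM_kR^{-k}=s^\gamma$. Hence
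\begin{align*}
\Ee\,\Delta_n
&\le\Bigl[(4R\,2^n)^d\;4\sqrt d\,\Bigl(2^n\Omega_2+\frac1N\Bigr)\Bigr]^{1/2}
+s^\gamma\\
&=2^{d+1}d^{1/4}\,s^{(1-\gamma d/k)/2}+s^\gamma .
\end{align*}
The assumption on $\gamma$ says exactly that $(1-\gamma d/k)/2\ge\gamma$. \qed

\medskip\noindent{\sc Proof of (iii) in Theorem~\ref{th:acc}.}
For $0<\gamma\le(2+d/k)^{-1}$ and every $j$, the three lemmas give
\begin{equation}\label{eq:series}
\Omega_j\le D\le\sqrt d\,C_d\,\MMM_k^{\gamma d/k}
\sum_{n\ge0}2^{-n(1-\gamma d)}\Bigl(2^n\Omega_2+\frac1N\Bigr)^\gamma .
\end{equation}
The sum is at most $(\Omega_2+1/N)^\gamma\sum_{n\ge0}2^{-n(1-\gamma(d+1))}$, and
this geometric series converges for $\gamma<1/(d+1)$. \qed

\medskip
The proof of Theorem~\ref{th:main} is now complete.

\medskip\noindent{\sc Proof of (iv) in Theorem~\ref{th:acc}.}
Apply \eqref{eq:series} with $j=\infty$ and with $f^{\otimes N}$ in place of
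$G^N$. Then $\Omega_2=0$, the series converges for $\gamma<1/d$, and we get
\[
\varepsilon_N:=\Ee\,W_1(\mu^N_Y,f)\le C\,M_k(f)^{\gamma d/k}N^{-\gamma}.
\]
For any coupling $(A,B)$ of $G^N$ and $f^{\otimes N}$, we have
$W_1(\mu^N_A,f)\le d_{E^N}(A,B)+W_1(\mu^N_B,f)$. Hence
$\Omega_\infty\le\Omega_N+\varepsilon_N$. Conversely, every doubly stochastic
matrix is an average of permutation matrices (Birkhoff's theorem), so that
$w(X,Y)=W_1(\mu^N_X,\mu^N_Y)$. Lemma~\ref{lem:coupling} and the triangle
inequality then give $\Omega_N\le D\le\Omega_\infty+\varepsilon_N$. \qed

\section{On the optimality of the exponent}

We consider many pairs of neighbouring sites, and in each pair a fair coin
decides which site is occupied. The empirical measure is affected by all the
coins, whereas two particles are correlated only when they fall in the same
pair.

\medskip\noindent{\sc Proof of Theorem~\ref{th:opt}.}
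{\sl Step 1. A family of mixtures.}
Fix an integer $n\ge1$ and $m,h\in(0,1]$. For $z\in S:=\{2h,4h,\dots,2nh\}^d$,
let $z':=z+(h,0,\dots,0)$. With independent uniform signs $\xi_z=\pm1$, define
\begin{gather*}
f:=(1-m)\,\delta_0+\frac m{2n^d}\sum_{z\in S}(\delta_z+\delta_{z'}),\\
\rho:=f+\frac m{2n^d}\sum_{z\in S}\xi_z\,(\delta_z-\delta_{z'}),\qquad
G^N:=\Ee\,\rho^{\otimes N}.
\end{gather*}
Then $G^N_1=f$ and $\MMM_k\le2+2m\,(1+9d\,n^2h^2)^{k/2}$.

Both $f$ and $\rho$ are probability measures on $h\Z^d$. The sites left empty
by $\rho$ have $f$-mass $m/2$, and a sample from $\rho$ never visits them. Any
coupling of $f$ with the empirical measure moves this mass by at least $h$, so
\[
\Omega_\infty\ge\frac{mh}2 .
\]
On the other hand, the independence of the signs gives
\[
G^N_2=f^{\otimes2}+\frac{m^2}{4n^{2d}}
\sum_{z\in S}(\delta_z-\delta_{z'})^{\otimes2}.
\]
Thus $G^N_2$ is obtained from $f^{\otimes2}$ by moving, for each $z\in S$, the
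mass $m^2/(4n^{2d})$ from $(z,z')$ to $(z,z)$, and the same mass from $(z',z)$
to $(z',z')$. Each move has $d_{E^2}$-length $h/2$, so
\[
\Omega_2\le\frac{m^2h}{4n^d}.
\]

\noindent{\sl Step 2. Choice of the parameters.}
Take either $(m,h)=(1,1/n)$ or $(m,h)=(n^{-k},1)$. In both cases $\MMM_k$ is
bounded independently of $n$ and $N$. Letting $N\to\infty$ in \eqref{eq:opt}, we
obtain respectively
\[
n^{-1}\le C\,n^{-\gamma(d+1)}\qquad\text{and}\qquad
n^{-k}\le C\,n^{-\gamma(2k+d)},
\]
with $C$ independent of $n$. Letting $n\to\infty$ yields $\gamma\le1/(d+1)$ and
$\gamma\le1/(2+d/k)$. \qed

\end{document}
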